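\documentclass{amsart}

\usepackage{amssymb, enumerate}

\title{The Minimum Size of Diameter Two Orientable Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]

\begin{document}

\begin{abstract}
The problem of finding the least size of a graph of order $n$ with an orientation of diameter two goes back to Erd\H{o}s, R\'enyi and S\'os [Studia Sci.\ Math.\ Hungar.\ 1 (1966), 215--235]. Only the leading term $n\log_2 n$ was known. We prove that the least size is $n\log_2 n+\frac12 n\log_2\log_2 n-\Theta(n)$, and we express the linear term, up to an error $o(n)$, by a continuous periodic function. If each pair of vertices needs a short path in one direction only, then the least size is $n\log_2 n-\Theta(n)$, again with a periodic linear term.
\end{abstract}

\maketitle

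\section{Introduction}

The subject of this paper is the number of edges needed for an orientation of diameter two. An {\em oriented graph} arises from a simple graph $G$ when each edge is turned into an arc; it is then called an {\em orientation} of $G$. It has {\em diameter} at most $d$ if every vertex can be reached from every other vertex along a directed path of length at most $d$. It has {\em weak diameter} at most $d$ if any two vertices are joined by such a path in at least one direction.

By a theorem of Robbins \cite{Rob}, the connected graphs with an orientation of finite diameter are those without bridges. Chv\'atal and Thomassen \cite{ChvTho} proved that a bridgeless graph of diameter $d$ can be oriented with diameter $O(d^2)$, and the best such bound is now known to be $\frac12d^2+d+O(1)$ \cite{Ai}. They also proved that recognizing the graphs with an orientation of diameter two is NP-complete, which has directed attention to extremal conditions. Czabarka, Dankelmann and Sz\'ekely \cite{CDS} showed that the minimum degree which forces such an orientation in a graph of order $n$ is $\frac n2+\Theta(\log n)$. Cochran, Czabarka, Dankelmann and Sz\'ekely \cite{CCDS}, confirming a conjecture of Koh and Tay \cite{KohTay}, showed that the size which forces one is $\binom n2-n+5$.

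Here we consider the size which {\em permits} one. For $n\ge5$ let $s(n)$ be the least size of a graph of order $n$ with an orientation of diameter two. For $n\ge 1$ let $w(n)$ be the corresponding number for weak diameter at most two. All logarithms are to base $2$. The problem originates with Erd\H{o}s, R\'enyi and S\'os \cite{ERS}; see \cite{Das} for its history. Katona and Szemer\'edi \cite{KatSze} proved that $\frac n2\log\frac n2\le w(n)\le n\lceil\log n\rceil$. F\"uredi, Hor\'ak, Pareek and Zhu \cite{FHPZ} and, independently, Kostochka, \L uczak, Simonyi and Sopena \cite{KLSS} showed that $w(n)=(1+o(1))n\log n$, and it is proved in \cite{FHPZ} that
\begin{equation}\label{eq:FHPZ}
w(n)\le n\log n-\tfrac32 n\qquad\text{for } n\ge 9.
\end{equation}
Bollob\'as and Scott \cite{BolSco} derived the leading term $n\log n$ from inequalities for separating systems. As far as we know, the best lower bounds for either function have the form $n\log n-O(n\log\log n)$.

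The standard upper bound for $s(n)$ comes from the middle level of the Boolean lattice; see \cite{FHPZ} and \cite{CCDS}. Take a suitable tournament on a set $W$ of $k$ vertices. Join every other vertex to all of $W$, in such a way that the out-neighborhoods of these vertices are distinct $\lfloor k/2\rfloor$-subsets of $W$. This needs $\binom{k}{\lfloor k/2\rfloor}$ to be about $n$, so $k$ is about
\[
\lambda=\lambda(n)=\log n+\tfrac12\log\log n+\tfrac12\log\tfrac{\pi}{2},
\]
and we get $s(n)\le n\lambda+O(n)$. The known bounds thus leave open even the sign of $s(n)-n\log n$. We show that this construction has the right second term but not the right third term, and we describe the third term.

\begin{theorem}\label{theo:main}
There is a continuous function $\Psi$ of period $1$, with $0.57<\Psi\le 12$, such that
\[
s(n)=n\bigl(\lambda-\Psi(\lambda)\bigr)+o(n).
\]
In particular, $s(n)=n\log n+\frac12 n\log\log n-\Theta(n)$.
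\end{theorem}

\begin{theorem}\label{theo:weak}
For every $n$ we have $w(n)\ge n\log n-12n$. Moreover, there is a continuous function $\Phi$ of period $1$, with $\frac32\le\Phi\le12$, such that
\[
w(n)=n\bigl(\log n-\Phi(\log n)\bigr)+o(n).
\]
\end{theorem}

So asking for short paths in both directions costs $\frac12n\log\log n+O(n)$ additional edges. The function $\Psi$ is given in Definition~\ref{def:seed} as a supremum over finite configurations, and it varies by less than $0.09$. We do not obtain a closed form for $\Psi$ or $\Phi$. The proof shows that, for every $\varepsilon>0$, the value $s(n)$ is attained to within $\varepsilon n$ by graphs that fall into components of bounded order when $\lambda+O(1)$ vertices are deleted.

The proof is organized as follows. In Section~\ref{sec:construction} we show how any fixed configuration, called a seed, generates sparse oriented graphs of diameter two of every large order. Section~\ref{sec:lower} contains the lower bounds with linear error. As in earlier work, we describe each vertex by its neighbors of high degree. A fixed polylogarithmic threshold for high degree loses a term of order $n\log\log n$; we avoid this loss by ordering the vertices greedily and choosing the threshold at random. In Section~\ref{sec:cubes} we prove a Sperner-type inequality for unions of subcubes. It is used in Section~\ref{sec:structure} to turn an oriented graph of minimum size into a seed that is almost as efficient. The two theorems are deduced in Section~\ref{sec:proof}.

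\section{Notation}

The sets of out-neighbors and in-neighbors of a vertex $v$ are $N^+(v)$ and $N^-(v)$. The subgraph of $G$ induced by $X$ is $G[X]$. We write $x^+=\max(x,0)$, $\log^+x=\log\max(x,1)$ and $\{x\}=x-\lfloor x\rfloor$.

A {\em set pair} on a finite set $Z$ is a pair $(A,B)$ of disjoint subsets of $Z$. Its {\em cube} is
\[
Q(A,B)=\{S\subseteq Z: A\subseteq S,\ S\cap B=\emptyset\}.
\]
We denote the uniform probability measure on the subsets of $Z$ by $\mu$, so $\mu(Q(A,B))=2^{-|A|-|B|}$. For a uniformly random linear order of $Z$, let $E(A,B)$ be the event that all of $A$ precedes all of $B$. It has probability $1/\binom{|A|+|B|}{|A|}$.

The cubes of $(A,B)$ and $(A',B')$ are disjoint if and only if at least one of $A\cap B'$ and $A'\cap B$ is nonempty. If both are nonempty, we say that the pairs {\em cross}; then the events $E(A,B)$ and $E(A',B')$ are disjoint as well. These observations underlie the usual proofs of the inequalities of Hansel \cite{Han} and Katona and Szemer\'edi \cite{KatSze}, and of Bollob\'as \cite{Bol}.

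We use the standard estimates
\begin{equation}\label{eq:binom}
\binom ka\le\frac{2^k}{\sqrt{k+1}}\quad(k\ge0),\qquad
\binom ka\le\frac{2^k}{\sqrt{\pi k/2}}\quad(k\ge1).
\end{equation}
The second is asymptotically sharp for $a=k/2+O(1)$. As $2^\lambda=n\sqrt{(\pi/2)\log n}$, it follows that
\begin{equation}\label{eq:middle}
\binom ka=(1+o(1))\,2^{k-\lambda}n\qquad\text{if } k=\lambda+O(1)\text{ and } a=k/2+O(1).
\end{equation}

The effect of rounding is described by the function
\[
\tau(x)=\lfloor x\rfloor+2-2^{1-\{x\}}.
\]
It is continuous, its slope lies between $\ln2$ and $2\ln 2$, and $\tau(0)=0$. The difference $\tau(x)-x$ has period $1$ and lies in $[0,0.087]$. For an integer $h$ and $0\le\alpha<1$,
\begin{equation}\label{eq:tau}
\tau\bigl(h+\log(1+\alpha)\bigr)=h+\frac{2\alpha}{1+\alpha}.
\end{equation}

\section{Sparse graphs with a diameter two orientation}\label{sec:construction}

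In this section we generalize the construction from the introduction. Each vertex outside the tournament is replaced by a copy of a fixed configuration.

\begin{definition}\label{def:seed}
A {\em seed} $\Sigma=(D,L)$ consists of an oriented graph $D$ and a nonempty set $L\subseteq V(D)$ such that, for all $u,v\in L$, there is a $(u,v)$-path of length at most two in $D$. The vertices of $Z=V(D)\setminus L$ are its {\em hubs}. For $v\in L$ put $A(v)=N^+(v)\cap Z$ and $B(v)=N^-(v)\cap Z$. The {\em hull} of $\Sigma$ is
\[
\Omega=\{S\subseteq Z:\ A(u)\subseteq S\text{ and }S\cap B(v)=\emptyset\text{ for some }u,v\in L\}.
\]
The {\em cost} $c$ of $\Sigma$ is the number of arcs with at least one end in $L$, divided by $|L|$. The {\em capacity} of $\Sigma$ is $\theta=\log(|L|/\mu(\Omega))$. We define
\[
\psi_\Sigma(x)=x-c-\tau(x-\theta)\qquad\text{and}\qquad \Psi(x)=\sup_\Sigma\psi_\Sigma(x),
\]
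where the supremum is over all seeds.
\end{definition}

The hull is nonempty, since it contains each set $A(v)$. Every $\psi_\Sigma$ has period $1$, is $1$-Lipschitz, and takes its values in $[\theta-c-0.087,\ \theta-c]$.

\begin{lemma}\label{la:seven}
There is a seed $\Sigma$ with $\psi_\Sigma(x)>0.57$ for all $x$.
\end{lemma}

\begin{proof}
Take seven vertices $z$, $x_i$, $y_i$ ($i\in\mathbb Z_3$) and the fifteen arcs
\[
x_i\to z,\qquad z\to y_i,\qquad y_i\to x_i,\qquad x_i\to x_{i-1},\qquad y_i\to y_{i+1}.
\]
The $x_i$ form a directed triangle, and so do the $y_i$ and each triple $x_i,z,y_i$. Every $x_i$ reaches every $y_j$ through $z$. The vertex $y_i$ reaches $x_{i-1}$ through $x_i$, and $x_{i+1}$ through $y_{i+1}$. So the diameter is two. With all seven vertices in $L$ we get $\theta-c=\log7-\frac{15}{7}>0.66$.
\end{proof}

An {\em attachment} of a seed to a set $Y$ consists of an identification of $Z$ with a subset of $Y$, and a set pair $(A,B)$ on the rest of $Y$. It assigns to each $v\in L$ the set pair $(A(v)\cup A,\,B(v)\cup B)$. Its {\em length} is $|A|+|B|$. Given a sequence of attachments to $Y$, we write $(A^i(v),B^i(v))$ for the pair assigned to $v$ by the $i$th one. The sequence is {\em increasing} if
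\[
A^i(u)\cap B^j(v)\ne\emptyset\qquad\text{for all } i>j\text{ and all }u,v\in L.
\]
The next lemma adapts the method of Dove and Griggs \cite{DovGri} for packing unrelated copies of a poset into a Boolean lattice; see also Katona and Nagy \cite{KatNag}. Our hull plays the role of their convex closure.

\begin{lemma}\label{la:words}
Let $\Sigma$ be a seed, let $\omega=\mu(\Omega)$, and let $J$ be a positive integer. Then there is an increasing sequence of
\[
T=2^{(J-1)|Z|}\cdot\frac{1-(1-\omega)^J}{\omega}
\]
attachments of $\Sigma$ to a finite set $Y$, each of length $(J-1)|Z|$.
\end{lemma}

\begin{proof}
Let $Y$ be the union of disjoint copies $Z_1,\dots,Z_J$ of $Z$. Consider the words $\sigma_1\cdots\sigma_J$ in which exactly one letter is a star, the other letters are subsets of $Z$, and no letter before the star belongs to $\Omega$. There are $2^{(J-1)|Z|}(1-\omega)^{j-1}$ words with the star in position $j$, and so $T$ words in all. A word with the star in position $j$ defines an attachment of length $(J-1)|Z|$: identify $Z$ with $Z_j$, and for $i\ne j$ put the copy of $\sigma_i$ in $Z_i$ into $A$ and the rest of $Z_i$ into $B$.

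Let $\mathcal U$ be the family of subsets of $Z$ that contain some $A(u)$. Order the letters as follows: first the sets outside $\mathcal U$ by increasing cardinality, then the star, then the sets in $\mathcal U$ by increasing cardinality. As $\mathcal U$ is closed under taking supersets, every set comes before its proper supersets. Order the words lexicographically.

Let $\sigma$ be later than $\sigma'$, let $i$ be the first position where they differ, and let $u,v\in L$. If $\sigma_i$ and $\sigma'_i$ are both sets, then $\sigma_i\not\subseteq\sigma_i'$. If $\sigma_i$ is the star, then $\sigma_i'\notin\mathcal U$, so $A(u)\not\subseteq\sigma_i'$. If $\sigma_i'$ is the star, then $\sigma_i\in\mathcal U$, and the star of $\sigma$ comes after position $i$; hence $\sigma_i\in\mathcal U\setminus\Omega$, and so $\sigma_i$ meets $B(v)$. In each case the first set assigned to $u$ by $\sigma$ meets, in $Z_i$, the second set assigned to $v$ by $\sigma'$.
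\end{proof}

\begin{lemma}\label{la:upper}
For every fixed seed $\Sigma$ we have $s(n)\le n(\lambda-\psi_\Sigma(\lambda))+o(n)$.
\end{lemma}

\begin{proof}
Adding an isolated hub changes neither $c$ nor $\theta$, so assume that $Z\neq\emptyset$. Fix $\varepsilon>0$. Apply Lemma~\ref{la:words} with a fixed $J$ so large that $T\ge2/\varepsilon$ and
\[
\beta:=\bigl(1-(1-\omega)^J\bigr)2^{\varepsilon}>1.
\]
Since $\log(1+1/T)<\varepsilon$, there are integers $h$ and $0\le T'<T$ for which $x=h+\log(1+T'/T)$ satisfies
\[
\lambda-\theta+\varepsilon\le x\le\lambda-\theta+2\varepsilon .
\]
Add a new element $y$ to $Y$. Replace each of the first $T'$ attachments by two consecutive ones, the first with $y$ added to $B$ and the second with $y$ added to $A$. The resulting sequence of $T+T'$ attachments is still increasing.

Let $W$ be a new set of $k=h-(J-1)|Z|=\lambda+O(1)$ elements, and put $X=Y\cup W$. For each $1\le i\le T+T'$ and each $R\subseteq W$ with $|R|=\lfloor k/2\rfloor-i$, take a copy of $D[L]$, which we call the {\em block} $(i,R)$. In $X$, give the copy of $v$ the out-neighbors $A^i(v)\cup R$ and the in-neighbors $B^i(v)\cup(W\setminus R)$.

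Two vertices of the same block are at distance at most two because $\Sigma$ is a seed. Let $u$ and $v$ lie in distinct blocks $(i,R)$ and $(i',R')$. If $i>i'$, there is a $(u,v)$-path of length two through $Y$. If $i\le i'$, then $|R|\ge|R'|$ and $R\ne R'$, so there is such a path through $R\setminus R'$.

Place a uniformly random tournament on $X$. It has diameter two with probability $1-o(1)$. Call the block $(i,R)$ {\em bad} if some vertex of $X$ has no in-neighbor in $R$ or no out-neighbor in $W\setminus R$. This has probability $O(k2^{-k/2})$. By Markov's inequality we can fix a tournament of diameter two for which the proportion of bad blocks is $o(1)$. Delete the bad blocks. Each remaining block vertex is then joined to each vertex of $X$, in both directions, by a path of length two through $W$.

By \eqref{eq:middle}, the number of remaining block vertices is
\[
(1+o(1))\,|L|(T+T')2^{k-\lambda}n=(1+o(1))\bigl(1-(1-\omega)^J\bigr)2^{\theta+x-\lambda}n\ge(\beta-o(1))n .
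\]
A block is incident with $|L|(c+h+1)$ arcs if it is joined to $y$, and with $|L|(c+h)$ arcs otherwise. The proportion of blocks of the first kind is $2T'/(T+T')+o(1)$. By \eqref{eq:tau}, the average block is therefore incident with $|L|(c+\tau(x)+o(1))$ arcs.

Keep $X$ and the $\lfloor(n-|X|)/|L|\rfloor$ blocks incident with the fewest arcs. To make the order exactly $n$, also keep one vertex from each of fewer than $|L|$ further blocks. There are enough blocks since $\beta>1$. The resulting oriented graph has diameter two, and its size is at most
\[
n\bigl(c+\tau(x)+o(1)\bigr)+O(\log^2n)\le n\bigl(c+\tau(\lambda-\theta)+3\varepsilon+o(1)\bigr).
\]
As $\varepsilon$ was arbitrary, the lemma follows.
\end{proof}

\section{Lower bounds on the size}\label{sec:lower}

In this section $D$ is an orientation of a graph $G$ with vertex set $V$, order $n$ and size $m$. We treat two cases together: in the {\em strong case} $D$ has diameter two, and in the {\em weak case} it has weak diameter at most two.

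Order $V$ by repeatedly removing a vertex of maximum degree from what remains of $G$. Let $r(v)$ be the degree of $v$ when it is removed. Then $r$ is non-increasing along the order, and $\sum_v r(v)=m$. For $i\ge0$ put $t_i=2^{i+3}$. The {\em level} $j(v)$ of $v$ is the least $j\ge0$ with $r(v)\le t_j$. Let
\[
H_i=\{v:j(v)>i\},\qquad L_i=\{v:j(v)\le i\}.
\]
All of $H_i$ precedes all of $L_i$, and $G[L_i]$ has maximum degree at most $t_i$.

For every $v\in V$, let $A_i(v)$ and $B_i(v)$ be the sets of those out-neighbors and in-neighbors of $v$, respectively, that lie in $H_i$ and precede $v$. Put $k_i(v)=|A_i(v)|+|B_i(v)|$. The sum of the $k_i(v)$ counts the edges whose earlier end lies in $H_i$, so
\begin{equation}\label{eq:count}
\sum_{v\in V}k_i(v)=m-\sum_{v\in L_i}r(v).
\end{equation}
Let $\rho_i(v)=1/\binom{k_i(v)}{|A_i(v)|}$ in the strong case and $\rho_i(v)=2^{-k_i(v)}$ in the weak case, and let
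\[
q_i(v)=2i+7+3(j(v)-i)^+.
\]

\begin{lemma}\label{la:kraft}
For every $i\ge0$ we have $\sum_{v\in V}\rho_i(v)2^{-q_i(v)}\le1$.
\end{lemma}

\begin{proof}
We define a random set $K\subseteq V$ that contains each $v$ with probability $\rho_i(v)$. In the strong case take a second, uniformly random, linear order of $V$, and let $K$ consist of the vertices $v$ for which $E(A_i(v),B_i(v))$ occurs. In the weak case take a uniformly random $S\subseteq V$, and let $K$ consist of the vertices $v$ with $S\in Q(A_i(v),B_i(v))$.

Let $j\ge i$, and suppose that $u,v\in L_j$ are at distance more than two in $G[L_j]$. Then any $(u,v)$-path of length at most two in $D$ has a middle vertex in $H_j\subseteq H_i$. This vertex precedes $u$ and $v$, so it lies in $A_i(u)\cap B_i(v)$. The same holds with $u$ and $v$ exchanged. Hence the set pairs of $u$ and $v$ cross in the strong case, and have disjoint cubes in the weak case. In either case $u$ and $v$ are not both in $K$.

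Thus any two vertices of $K\cap L_j$ are within distance two in a graph of maximum degree at most $t_j$, and so $|K\cap L_j|\le t_j^2+1$. It follows that
\[
\sum_{v\in K}8^{-(j(v)-i)^+}=\frac78\sum_{l\ge0}8^{-l}|K\cap L_{i+l}|\le\frac78\sum_{l\ge0}8^{-l}(4^lt_i^2+1)=\frac74t_i^2+1\le2^{2i+7}.
\]
So $\sum_{v\in K}2^{-q_i(v)}\le1$ for every outcome. Taking expectations proves the lemma.
\end{proof}

Put $\xi_i(v)=n\rho_i(v)2^{-q_i(v)}$ and $p_i(v)=q_i(v)+\log^+\xi_i(v)$. Then
\begin{equation}\label{eq:p}
\sum_{v\in V}\xi_i(v)\le n\qquad\text{and}\qquad \log\frac1{\rho_i(v)}\ge\log n-p_i(v).
\end{equation}
So $p_i(v)$ bounds the loss at $v$. The loss is large at vertices of high level. The next lemma shows that, for a random threshold, this is outweighed by the edges left uncounted in \eqref{eq:count}. Let
\[
M=\sum_{v\in H_0}(4/3)^{j(v)}.
\]

\begin{lemma}\label{la:average}
Let $I$ be a random nonnegative integer with $\mathbb P(I\ge j)=(2/3)^j$ for all integers $j\ge 0$. Then
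\[
\mathbb E\sum_{v\in V}k_I(v)\le m-4M\qquad\text{and}\qquad \mathbb E\sum_{v\in V}p_I(v)\le11.54\,n+3.8\,M.
\]
\end{lemma}

\begin{proof}
A vertex $v$ of level $j\ge1$ has $r(v)>t_{j-1}=4\cdot2^j$, and it lies in $L_I$ with probability $(2/3)^j$. So the first inequality follows from \eqref{eq:count}.

Since $\mathbb E I=2$, we have $\mathbb E\,q_I(v)\le11+3j(v)$. Over the positive integers, $3j(3/4)^j$ is largest at $j=3$ and $j=4$, where it equals $243/64<3.8$. Hence $\sum_v3j(v)\le3.8M$. Finally, $\log^+\xi\le0.54\,\xi$ for all $\xi\ge0$, so $\sum_v\log^+\xi_I(v)\le0.54\,n$ by \eqref{eq:p}.
\end{proof}

\begin{lemma}\label{la:pointwise}
In the strong case, if $n$ is sufficiently large, then for all $i$ and $v$,
\[
k_i(v)\ge\lambda-0.33-1.001\,p_i(v).
\]
\end{lemma}

\begin{proof}
Write $k=k_i(v)$, $p=p_i(v)$ and $\ell=\log n$. By \eqref{eq:binom} and \eqref{eq:p},
\begin{equation}\label{eq:k}
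k\ge\ell+\tfrac12\log(k+1)-p .
\end{equation}
If $k+1<\ell$, then the concavity of the logarithm on $[1,\ell]$ and the inequality $k\ge\ell-p$ give
\[
\log(k+1)\ge\frac{k}{\ell-1}\log\ell\ge\log\ell-\frac{\log\ell}{\ell-1}\,p\ge\log\ell-0.002\,p
\]
for large $n$. If $k+1\ge\ell$, the same lower bound on $\log(k+1)$ is trivial. Substitute it into \eqref{eq:k} and use $\frac12\log\frac\pi2<0.33$.
\end{proof}

\begin{lemma}\label{la:lower}
{\rm (a)} In the weak case, $m\ge n\log n-12n$.\\
{\rm (b)} In the strong case, $m\ge n(\lambda-12)+M/10$ if $n$ is sufficiently large.
\end{lemma}

\begin{proof}
In the weak case \eqref{eq:p} says that $k_i(v)\ge\log n-p_i(v)$. Lemma~\ref{la:average} then yields $m-4M\ge n\log n-11.54\,n-3.8\,M$, which implies (a). In the strong case Lemmata~\ref{la:average} and~\ref{la:pointwise} yield
\[
m-4M\ge n(\lambda-0.33)-1.001\,(11.54\,n+3.8\,M),
\]
which implies (b).
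\end{proof}

Lemmata~\ref{la:seven}, \ref{la:upper} and~\ref{la:lower} already prove the last sentence of Theorem~\ref{theo:main}.

The proof of (a) remains valid if out-neighbors and in-neighbors are replaced by red and blue neighbors in a $2$-edge-colored graph in which any two non-adjacent vertices are joined by a two-colored path of length two. So a graph of rainbow connection number two has at least $n\log n-12n$ edges. For large $n$ this improves the bound $n\log n-4n\log\log n-2n$ of Li, Li, Sun and Zhao \cite{LLSZ}.

\section{On unions of cubes}\label{sec:cubes}

To identify the linear term we need a bound on the measure of a hull that does not lose a constant factor. Call a list of set pairs $(A_1,B_1),\dots,(A_N,B_N)$ a {\em $(b,C)$-system} if all $A_i$ and $B_i$ have at least $b\ge 1$ elements, and each entry of the list fails to cross at most $C$ entries, itself included. We write $Q_i$ and $E_i$ for the cube and the event of the $i$th entry. We begin with disjoint cubes, where inclusion--exclusion can be used much as in \cite{DovGri}.

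\begin{lemma}\label{la:disjoint}
If $b>C$ and the cubes of a $(b,C)$-system are pairwise disjoint, then
\[
\Bigl(1-\frac Cb\Bigr)\sum_i\mu(Q_i)\le\frac1{\sqrt{\pi b}} .
\]
\end{lemma}

\begin{proof}
Let $i\ne j$. Since $Q_i\cap Q_j=\emptyset$, we may assume, after exchanging $i$ and $j$ if necessary, that there is an element $z\in A_i\cap B_j$. We claim that
\begin{equation}\label{eq:swap}
\mathbb P(E_i\cap E_j)\le\mathbb P(E_i)/b .
\end{equation}
Take an order in $E_i\cap E_j$ and an element $y\in A_j$. Then $y$ precedes $z$, and $z$ precedes all of $B_i$. So swapping $y$ and $z$ gives another order in $E_i$. In the new order $y$ is the last element of $A_j$, and hence $y$ and the old order can be recovered from it. Thus $|A_j|\,\mathbb P(E_i\cap E_j)\le\mathbb P(E_i)$, which proves \eqref{eq:swap}.

Crossing pairs have disjoint events, so each index occurs in fewer than $C$ nonempty intersections $E_i\cap E_j$. Therefore
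\[
1\ge\sum_i\mathbb P(E_i)-\sum_{i<j}\mathbb P(E_i\cap E_j)\ge\Bigl(1-\frac Cb\Bigr)\sum_i\mathbb P(E_i).
\]
As $|A_i|+|B_i|\ge2b$, we have $\mathbb P(E_i)\ge\sqrt{\pi b}\,\mu(Q_i)$ by \eqref{eq:binom}, and the lemma follows.
\end{proof}

\begin{lemma}\label{la:union}
For every positive integer $C$ and every $\eta>0$ there is a $b_0$ such that every $(b,C)$-system with $b\ge b_0$ satisfies
\[
\mu\Bigl(\bigcup_iQ_i\Bigr)\le\frac{1+\eta}{\sqrt{\pi b}} .
\]
\end{lemma}

\begin{proof}
Fix a positive integer $l$. For any two cubes $Q$ and $Q'$, the set $Q\setminus Q'$ contains at most $l$ disjoint cubes that cover it up to a set of measure at most $2^{-l}\mu(Q)$. Indeed, if $Q\cap Q'=\emptyset$, take $Q$ itself. Otherwise list the elements whose membership is prescribed by $Q'$ but not by $Q$. Classify the sets in $Q\setminus Q'$ by the first element of the list at which they violate the prescription, and keep the classes of the first $l$ elements.

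Each $Q_i$ meets fewer than $C$ cubes $Q_j$ with $j<i$. Remove these from $Q_i$ one at a time, applying the preceding observation to every current piece. We obtain at most $l^C$ disjoint cubes, the {\em pieces} of $Q_i$, which lie in $Q_i\setminus\bigcup_{j<i}Q_j$ and cover this set up to measure $C2^{-l}\mu(Q_i)$.

Let $F=\bigcup_iQ_i$. No set lies in more than $C$ of the $Q_i$, so $\sum_i\mu(Q_i)\le C\mu(F)$. Hence the pieces of all the $Q_i$, which are pairwise disjoint, have total measure at least $(1-C^22^{-l})\mu(F)$. A piece $Q(A,B)$ of $Q_i$ has $A\supseteq A_i$ and $B\supseteq B_i$, so pieces of crossing pairs cross. The set pairs of the pieces thus form a $(b,Cl^C)$-system. For $b>Cl^C$, Lemma~\ref{la:disjoint} gives
\[
\Bigl(1-\frac{Cl^C}{b}\Bigr)\bigl(1-C^22^{-l}\bigr)\mu(F)\le\frac1{\sqrt{\pi b}} .
\]
It remains to choose first $l$ and then $b_0$ sufficiently large.
\end{proof}

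\section{Describing the graphs of minimum size}\label{sec:structure}

In this section $n$ is large, and $D$ is an oriented graph of order $n$, diameter two and size $m=s(n)$. We use the notation of Section~\ref{sec:lower} for the strong case. Lemmata~\ref{la:seven} and~\ref{la:upper}, followed by Lemma~\ref{la:lower}(b), give
\begin{equation}\label{eq:extremal}
m\le n\lambda\qquad\text{and}\qquad M\le120n .
\end{equation}

\begin{lemma}\label{la:typical}
{\rm (a)} There is an absolute constant $C_0$ such that every $X\subseteq V$ satisfies $\sum_{v\in X}k_0(v)\ge\lambda|X|-C_0\sqrt{n|X|}$.\\
{\rm (b)} There is a set $U$ of $o(n)$ vertices such that, uniformly for $v\notin U$, both $A_0(v)$ and $B_0(v)$ have $(\frac12+o(1))\log n$ elements.
\end{lemma}

\begin{proof}
We have $p_0(v)=7+3j(v)+\log^+\xi_0(v)$. Since $j^2=O((4/3)^j)$ and $(\log^+\xi)^2=O(\xi)$, it follows from \eqref{eq:p} and \eqref{eq:extremal} that $\sum_vp_0(v)^2=O(n)$. As $p_0(v)\ge7$, Lemma~\ref{la:pointwise} gives $k_0(v)\ge\lambda-2p_0(v)$. Now (a) follows from the Cauchy--Schwarz inequality.

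For (b), let $g(v)=k_0(v)-\lambda+3p_0(v)$. Then $g(v)\ge p_0(v)>0$, and $\sum_vg(v)=O(n)$ by \eqref{eq:count} and \eqref{eq:extremal}. So $U=\{v:g(v)>\log\log n\}$ has $o(n)$ elements. Let $v\notin U$, and write $k=k_0(v)$ and $a=|A_0(v)|$. Then $p_0(v)\le\log\log n$ and $k=\log n+O(\log\log n)$. By \eqref{eq:p},
\[
\binom ka\ge\frac{n}{\log n}=2^{(1-o(1))k}.
\]
The Chernoff bound $\binom ka\le2^k\exp(-2(a-k/2)^2/k)$ now shows that $a=(\frac12+o(1))k$.
\end{proof}

\begin{lemma}\label{la:extract}
Let $\varepsilon>0$. If $n$ is sufficiently large, then there is a set $L\subseteq V$ for which the seed $(D,L)$ has cost at most $m/n+\varepsilon$ and capacity at least $\lambda-\varepsilon$.
\end{lemma}

\begin{proof}
Let $\delta>0$ be sufficiently small in terms of $\varepsilon$. Fix $i$ with $120(3/4)^i\le\delta/2$, and put $t=t_i$. By \eqref{eq:extremal} we have $|H_i|\le\delta n/2$. With $U$ as in Lemma~\ref{la:typical}, let
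\[
Z=H_i\cup U,\qquad L=V\setminus Z .
\]
Then $|Z|\le\delta n$ for large $n$, and $G[L]$ has maximum degree at most $t$. Since $D$ has diameter two, $(D,L)$ is a seed.

We first bound its cost $c$. For $v\in Z$ consider the $k_0(v)$ edges joining $v$ to $A_0(v)\cup B_0(v)$. They have $v$ as their later end, so no edge is considered twice. If the earlier end of such an edge lies in $L$, then both ends lie in $L_i$, and so $v\in U$. This happens for at most $t|U|=o(n)$ edges. By Lemma~\ref{la:typical}(a), at least $\lambda|Z|-C_0\sqrt\delta\,n-o(n)$ edges therefore lie inside $Z$. As $\lambda\ge m/n$, we obtain
\[
c|L|\le m-\lambda|Z|+C_0\sqrt\delta\,n+o(n)\le\frac mn|L|+C_0\sqrt\delta\,n+o(n),
\]
and so $c\le m/n+\varepsilon$.

We now bound the capacity $\theta$. Let $A(v)$, $B(v)$ and $\Omega$ be as in Definition~\ref{def:seed}. A vertex $v\in L$ has at most $t$ neighbors outside $Z$. By Lemma~\ref{la:typical}(b), all the sets $A(v)$ and $B(v)$ thus have at least $b=(\frac12-o(1))\log n$ elements.

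Call $(u,v)\in L\times L$ {\em close} if $A(u)\cap B(v)=\emptyset$. The hull $\Omega$ is the union of the cubes $Q(A(u),B(v))$ over all close pairs. If $(u,v)$ is close, then a shortest $(u,v)$-path in $D$ avoids $Z$, so $u$ and $v$ are within distance two in $G[L]$. Hence each vertex is the first entry of at most $t^2+1$ close pairs, and the second entry of at most $t^2+1$ close pairs.

If the set pairs $(A(u),B(v))$ and $(A(u'),B(v'))$ of two close pairs do not cross, then $(u,v')$ or $(u',v)$ is close. For given $(u,v)$ this leaves at most $C=2(t^2+1)^2$ choices of $(u',v')$. So these set pairs form a $(b,C)$-system, where $C$ does not depend on $n$. Lemma~\ref{la:union} gives
\[
\mu(\Omega)\le\frac{1+o(1)}{\sqrt{(\pi/2)\log n}}=(1+o(1))\,2^{-\lambda}n .
\]
Consequently $\theta\ge\lambda+\log(1-\delta)-o(1)\ge\lambda-\varepsilon$.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

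We need one more lemma to pass from a single construction to the supremum over all of them.

\begin{lemma}\label{la:sup}
Let $\mathcal F$ be a nonempty family of $1$-Lipschitz functions of period $1$, with pointwise supremum $F$. Let $x_n\to\infty$ with $x_{n+1}-x_n\to0$. Suppose that $a_n\le12$ for all large $n$, and that $a_n\ge\psi(x_n)-o(1)$ for each $\psi\in\mathcal F$. Then $F\le12$, the function $F$ is continuous with period $1$, and $a_n\ge F(x_n)-o(1)$.
\end{lemma}

\begin{proof}
Every real number is a limit point of $(x_n)$ modulo $1$, so each $\psi\in\mathcal F$ is at most $12$. Hence $F\le12$, and $F$ is $1$-Lipschitz with period $1$. Given a positive integer $N$, choose for each $0\le i<N$ a function $\psi_i\in\mathcal F$ with $\psi_i(i/N)\ge F(i/N)-1/N$. Then $\max_i\psi_i\ge F-3/N$ everywhere, and so $a_n\ge F(x_n)-3/N-o(1)$. As $N$ is arbitrary, the lemma follows.
\end{proof}

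\begin{proof}[Proof of Theorem~\ref{theo:main}]
Let $a_n=\lambda-s(n)/n$. By Lemmata~\ref{la:upper} and~\ref{la:lower}(b), we may apply Lemma~\ref{la:sup} to the functions $\psi_\Sigma$ with $x_n=\lambda(n)$. So $\Psi$ is continuous with period $1$, $\Psi\le12$, and $a_n\ge\Psi(\lambda)-o(1)$. By Lemma~\ref{la:seven}, $\Psi>0.57$.

For the reverse inequality let $\varepsilon>0$, let $n$ be large, and let $\Sigma$ be the seed from Lemma~\ref{la:extract}. Since $\tau$ is increasing and $\tau(\varepsilon)\le2\varepsilon$,
\[
\Psi(\lambda)\ge\psi_\Sigma(\lambda)\ge\lambda-\frac{s(n)}n-\varepsilon-\tau(\varepsilon)\ge a_n-3\varepsilon .
\]
Hence $a_n=\Psi(\lambda)+o(1)$. The last assertion of the theorem follows because $\frac12\log\frac\pi2<0.57$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:weak}]
The first assertion is Lemma~\ref{la:lower}(a). Let $a_n=\log n-w(n)/n$. For each positive integer $b$ put
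\[
\varphi_b(x)=x-\frac{w(b)}b-\tau(x-\log b),
\]
and let $\Phi=\sup_b\varphi_b$. Then $\Phi(\log n)\ge\varphi_n(\log n)=a_n$.

Fix $b$. We show that $a_n\ge\varphi_b(\log n)-o(1)$ by the usual binary coding construction. Write $N=\lfloor n/b\rfloor+b+1$ as $2^h(1+\alpha)$, where $h$ is an integer and $0\le\alpha<1$. Take a set $W$ of $h$ vertices and one more vertex $y$, and place a tournament on $W\cup\{y\}$ in which $y$ dominates $W$. Start with the $2^h$ set pairs $(R,W\setminus R)$, where $R\subseteq W$. Replace $\alpha2^h$ of them by two pairs each, by adding $y$ to either side. We get $N$ set pairs $(A,B)$ with pairwise disjoint cubes, and by \eqref{eq:tau} the average of $|A|+|B|$ is $\tau(\log N)$. Discard the at most two pairs with $R=W$.

Divide $n-h-1$ further vertices into blocks of order $b$ and fewer than $b$ blocks of order one. There are at most $N-2$ blocks. On each block of order $b$ place an oriented graph of size $w(b)$ and weak diameter at most two. Give each block its own set pair $(A,B)$, and give all its vertices the out-neighbors $A$ and the in-neighbors $B$. Vertices in different blocks are joined by a directed path of length two, since their cubes are disjoint. Each block vertex is adjacent to all of $W$, and is reached from $y$ through $W\setminus R$. So the weak diameter is at most two, and
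\[
w(n)\le N\bigl(w(b)+b\,\tau(\log N)\bigr)+O(\log^2n)=n\bigl(\log n-\varphi_b(\log n)\bigr)+o(n).
\]

By Lemma~\ref{la:sup}, $\Phi$ is continuous with period $1$, $\Phi\le12$, and $a_n\ge\Phi(\log n)-o(1)$. Hence $a_n=\Phi(\log n)+o(1)$. Finally, \eqref{eq:FHPZ} gives $\Phi(\log n)\ge a_n\ge\frac32$ for $n\ge9$, so $\Phi\ge\frac32$ by continuity and periodicity.
\end{proof}

\section{Open Problem}

By Theorem~\ref{theo:main}, an explicit formula for $s(n)$ with error $o(n)$ depends only on finding the best seeds. The maximum of $\Psi$ is the supremum of $\theta-c$ over all seeds, and the largest value of $\theta-c$ that we know is $\log7-\frac{15}7=0.664\ldots$, from Lemma~\ref{la:seven}. Is this the maximum of $\Psi$, and is $\Psi$ non-constant?

\end{document}
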